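\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\W}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cyc}{\mathop{\mathfrak S}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Conformally nearly K\"ahler manifolds]{Rigidity of conformally
nearly K\"ahler manifolds beyond dimension $\mathbf 6$}
\author{Claude}
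\date{Autonomous unpublished manuscript}


\begin{abstract}
Cleyton and Ivanov proved that a compact non-Hermitian $6$-manifold of
Gray--Hervella class $\W_1+\W_4$ with constant scalar curvature is nearly
K\"ahler or a round sphere. Their argument needs the underlying nearly
K\"ahler metric to be Einstein. We obtain the same conclusion for the
conformal classes of the nearly K\"ahler twistor spaces, which are not
Einstein and occur in each dimension $4k+2\ge10$. If the scalar curvature $s$
is replaced by $s-s^*$, which makes no difference in dimension $6$, the
conclusion holds for all indecomposable nearly K\"ahler manifolds. For
decomposable ones both statements fail in every even dimension from $8$ on.
Complete Einstein manifolds of strict class $\W_1+\W_4$ are classified in all
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The intrinsic torsion of an almost Hermitian structure $(g,J)$ in dimension
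$n\ge6$ has four components $\W_1,\dots,\W_4$, see Gray \&
Hervella~\cite{GH}. Nearly K\"ahler manifolds form the class $\W_1$, and the
smallest conformally invariant class containing it is $\W_1+\W_4$.

For $n=6$, Butruille~\cite{Bu} showed that structures in this class are
locally conformal to nearly K\"ahler ones. Cleyton \& Ivanov~\cite{CI} proved
that the conformal change is global when $J$ is not integrable. The local
statement in higher dimensions is listed as open in~\cite{Bu,MC}, but it is a
result of Ignatochkina~\cite{Ig}. In section~\ref{sec:AH} we include a short
proof, together with its global consequence: \emph{if $J$ is not integrable,
then $g$ is conformal to a nearly K\"ahler metric $h$, unique up to scale.}

In dimension $6$ the metric $h$ is Einstein. From this and Obata's
theorem~\cite{Ob}, Cleyton \& Ivanov deduce the almost Hermitian half of
their main result: on a compact manifold, $g$ has constant scalar curvature
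only if it is nearly K\"ahler or a round sphere. In higher dimensions $h$ is
usually not Einstein, and Obata's theorem no longer applies. By
Nagy~\cite{Na2}, a complete simply connected nearly K\"ahler manifold without
K\"ahler factor is a product of $6$-dimensional ones, homogeneous ones, and
twistor spaces of positive quaternion-K\"ahler manifolds with their canonical
nearly K\"ahler structure. The twistor spaces of dimension $4k+2\ge10$, for
instance $\mathbb CP^{2k+1}$, are never Einstein. The property of their
torsion that we use is called \emph{twistor type} and is stated in
section~\ref{sec:tw}.

Call $h$ \emph{indecomposable} if the tangent bundle of the universal cover
has no proper non-zero $J$-invariant subbundle that is parallel for the
Levi-Civita connection. Write $s$ for the scalar curvature and $s^*$ for the
$*$-scalar curvature. All manifolds are connected. Our main results are the
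following.

\begin{theorem}\label{main1}
Let $(M^n,g,J)$, $n\ge6$, be compact of class $\W_1+\W_4$ with $J$ not
integrable. Suppose that $h$ is Einstein or of twistor type. Then $s_g$ is
constant if and only if $(g,J)$ is nearly K\"ahler or $(M,g)$ is a round
$6$-sphere.

In particular, this equivalence holds if $h$ is indecomposable and either
$n\le10$ or $h$ is not locally homogeneous.
\end{theorem}

\begin{theorem}\label{main2}
Let $(M^n,g,J)$, $n\ge6$, be compact of class $\W_1+\W_4$ with $J$ not
integrable. Suppose that $h$ is indecomposable. Then $s_g-s_g^*$ is constant
if and only if $(g,J)$ is nearly K\"ahler or $(M,g)$ is a round $6$-sphere.
\end{theorem}

When $n=6$, the metric $h$ is always Einstein and indecomposable, and
$s_g=5s_g^*$. Each theorem then reduces to that of~\cite{CI}. The Einstein
case of Theorem~\ref{main1} is Obata's theorem; the new case is the twistor
one. The existence of conformal metrics with constant $s^*$ or $s-s^*$ is
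studied in~\cite{dRS,GZ}.

Some hypothesis on $h$ is necessary. Proposition~\ref{prop:ex} gives, for each
even $n\ge8$, a compact counterexample with decomposable $h$ on which $s$ and
$s^*$ are both constant. We do not know whether Theorem~\ref{main1} holds for
every indecomposable $h$. The cases left open are the locally homogeneous
ones of dimension at least $12$ which are neither Einstein nor of twistor
type.

The last section classifies complete Einstein metrics of strict class
$\W_1+\W_4$, that is, lying in neither $\W_1$ nor $\W_4$. This was done for
$n=6$ in~\cite{CI}. Two further families appear in higher dimensions, but
$S^6$ remains the only compact example.

Theorem~\ref{main2} follows from Obata's identity and a lower bound for the
Ricci curvature. For Theorem~\ref{main1} the Ricci term in that identity is
indefinite. We integrate it by parts in two ways, one of which uses the
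torsion. The resulting errors are absorbed by the Bochner formula for the
vector field $J\nabla v$, where $g=v^{-2}h$. This is the formula behind
Lichnerowicz's eigenvalue estimate on K\"ahler manifolds~\cite{Li}.

\section{A lemma}

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Delta=\tr\nabla^2$. The $*$-scalar curvature is
$s^*=\sum g(R(f_i,f_j)Jf_j,Jf_i)$ for an orthonormal frame $(f_i)$. Symmetric
tensors are identified with endomorphisms. For a positive function $v$ on
$(M^n,h)$ we put
\[
\xi=\nabla v,\qquad y=\abs\xi^2,\qquad u=\tfrac1n\Delta v,\qquad
B=\nabla^2v-uh .
\]
The function $s-(n-1)s^*$ is a contraction of the Weyl tensor, so it has
conformal weight $-2$. Hence for $g=v^{-2}h$
\begin{equation}\label{eq:conf}
s_g=v^2s_h+n(n-1)(2vu-y),\qquad s^*_g=v^2s^*_h+n(2vu-y).
\end{equation}

The next computation is Obata's~\cite{Ob}; see also~\cite{BV}. Its
formulation through the function $Q$ is familiar from Liouville theorems for
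the critical Sobolev equation~\cite{CFP}.

\begin{lemma}\label{lem:1}
Suppose that $\kappa v^2+2vu-y$ is constant for some $\kappa\in\mathbb R$, and
set $Q=u+\kappa v$. Then $v\nabla Q=B\xi$ and
\begin{equation}\label{eq:obata}
\dv(v^{1-n}B\xi)=v^{1-n}\bigl(\abs B^2+\Ric(\xi,\xi)-(n-1)\kappa y\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the hypothesis gives $v\nabla Q=B\xi$. Therefore
\[
\dv B=\Ric\xi+(n-1)\nabla u=\Ric\xi-(n-1)\kappa\xi+(n-1)B\xi/v .
\]
In $\dv(v^{1-n}B\xi)$ the last term cancels the derivative of $v^{1-n}$.
\end{proof}

\section{The class $\W_1+\W_4$}\label{sec:AH}

The results of this section are local and essentially known. We prove them in
the form needed later, without assuming completeness.

\subsection{The canonical connection}

A one-form $\theta$ defines the Weyl connection
$D^\theta_XY=\nabla^g_XY-\theta(X)Y-\theta(Y)X+g(X,Y)\theta^\sharp$. The
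equation of~\cite{GH} defining $\W_1+\W_4$ says that $(D^\theta_XJ)X=0$ for
some $\theta$, the Lee form. Replacing $g$ by $e^{2f}g$ replaces $\theta$ by
$\theta+df$ and leaves $D^\theta$ unchanged. The structure is nearly K\"ahler
when $\theta=0$. Put
\[
T(X,Y)=-J(D^\theta_XJ)Y,\qquad D_X=D^\theta_X+\tfrac12T(X,\cdot),\qquad
\psi(X,Y,Z)=g(T(X,Y),Z).
\]
Then $DJ=0$, $Dg=2\theta\otimes g$, and $T$ is the torsion of $D$. The tensor
$\psi$ is a three-form of type $(3,0)+(0,3)$. Also $T$ is a multiple of the
Nijenhuis tensor.

Extend all tensors complex linearly, and let $T'$, $T''$ be the
$\pm i$-eigenbundles of $J$. Thus $T(T',T')\subset T''$ and $T(T',T'')=0$. In
this section $R$ is the curvature of $D$ and $\Theta=d\theta$. For arbitrary
vectors,
\begin{gather}
g(R(X,Y)Z,U)+g(Z,R(X,Y)U)=-2\Theta(X,Y)g(Z,U),\label{eq:skew}\\
\cyc R(X,Y)Z=\cyc\bigl(T(T(X,Y),Z)+(D_XT)(Y,Z)\bigr).\label{eq:bianchi}
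\end{gather}

\begin{theorem}[\cite{Bu,CI} for $n=6$; \cite{Ig} for the local statement]
\label{thm:dich}
In the class $\W_1+\W_4$ with $n\ge6$ one has $d\theta=0$ and $DT=0$. Either
$T\equiv0$ and $g$ is locally conformally K\"ahler, or $T$ has no zeros and
$h=\abs T_g^2\,g$ is nearly K\"ahler.
\end{theorem}

\begin{proof}
Let $X,Y,Z,U\in T'$. Put $S(W;X,Y,Z)=g((D_WT)(X,Y),Z)$, which is skew in its
last three arguments. Splitting \eqref{eq:bianchi} into types gives
\begin{gather}
\cyc R(X,Y)Z=0,\qquad \cyc_{X,Y,Z}S(X;Y,Z,U)=0,\label{eq:b1}\\
R(X,Y)\bar Z=(D_{\bar Z}T)(X,Y),\qquad
R(Y,\bar Z)X-R(X,\bar Z)Y=T(T(X,Y),\bar Z).\label{eq:b2}
\end{gather}
By the second equation of \eqref{eq:b1}, $S(U;X,Y,Z)$ is a multiple of its own
alternation. So it is a four-form, and the same equation gives
\begin{equation}\label{eq:S1}
S(U;X,Y,Z)=0 .
\end{equation}
By \eqref{eq:skew} and \eqref{eq:b2},
$g(R(X,Y)U,\bar Z)=-S(\bar Z;X,Y,U)-2\Theta(X,Y)g(U,\bar Z)$. Taking the
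cyclic sum and using \eqref{eq:b1} we find
\begin{gather}
S(\bar Z;X,Y,U)=-\tfrac23\cyc_{X,Y,U}\Theta(X,Y)g(U,\bar Z),\label{eq:S2}\\
R(X,Y)U=-\tfrac43\Theta(X,Y)U+\tfrac23\Theta(Y,U)X+\tfrac23\Theta(U,X)Y.
\label{eq:R20}
\end{gather}

The Ricci identity reads $R(X,Y)=D^2_{X,Y}-D^2_{Y,X}+D_{T(X,Y)}$. Apply it to
the restriction of $T$ to $\Lambda^2T'$. The second derivatives vanish by
\eqref{eq:S1}. Evaluating on $(X,Y)$ and pairing with $Z$ gives
\[
g(R(X,Y)T(X,Y),Z)-\psi(R(X,Y)X,Y,Z)-\psi(X,R(X,Y)Y,Z)=S(T(X,Y);X,Y,Z).
\]
Let $f=\Theta(X,Y)$. By \eqref{eq:R20}, $R(X,Y)$ multiplies $X$ and $Y$ by
$-2f$, and it multiplies $Z$ by $-\frac43f$ modulo $X,Y$. With
\eqref{eq:skew}, the left side is $(\frac43-2+2+2)f\psi(X,Y,Z)$. By
\eqref{eq:S2} the right side is $-\frac23f\psi(X,Y,Z)$. Hence the product of
polynomials $\Theta(X,Y)\psi(X,Y,Z)$ is zero, and $\Theta^{2,0}=0$ wherever
$T\ne0$. In the interior of $\{T=0\}$ the same follows from \eqref{eq:S2}, on
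taking $Z=U$ orthogonal to $X$ and $Y$. By continuity $\Theta^{2,0}\equiv0$.

Put $K(X,\bar Z,Y,\bar U)=g(R(X,\bar Z)Y,\bar U)$. The second equation of
\eqref{eq:b2} is
\begin{equation}\label{eq:K1}
K(Y,\bar Z,X,\bar U)-K(X,\bar Z,Y,\bar U)=g(T(X,Y),T(\bar Z,\bar U)).
\end{equation}
Subtracting this from its conjugate and using \eqref{eq:skew} gives
\begin{equation}\label{eq:K2}
K(X,\bar U,Y,\bar Z)-K(Y,\bar Z,X,\bar U)
=2\Theta(X,\bar Z)g(Y,\bar U)-2\Theta(X,\bar U)g(Y,\bar Z).
\end{equation}
The left side changes sign when $(X,\bar U)$ and $(Y,\bar Z)$ are exchanged.
For the right side this means that the wedge product of $\Theta^{1,1}$ with
the fundamental two-form vanishes. As $n\ge6$, we get $\Theta^{1,1}=0$.

Now $DT=0$ by \eqref{eq:S1} and \eqref{eq:S2}, so
$d\abs T^2=-2\abs T^2\theta$. As in~\cite{CI}, it follows that $T$ vanishes
everywhere or nowhere. In the second case $\theta=-d\log\abs T$.
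\end{proof}

\subsection{The Ricci tensor of a nearly K\"ahler manifold}

Let $(M,h,J)$ be nearly K\"ahler and simply connected, with Levi-Civita
connection $\nabla=D-\frac12T$. Write $T_X=T(X,\cdot)$ and
$r(X,Y)=-\tr(T_XT_Y)$. The tensor $r$ is non-negative, $J$-invariant and
$D$-parallel. Since $DT=0$,
\begin{equation}\label{eq:Rh}
R^h(X,Y)=R(X,Y)+\tfrac14[T_X,T_Y]-\tfrac12T_{T(X,Y)} .
\end{equation}
Only the last term anticommutes with $J$. Taking traces, and using
\eqref{eq:R20} for the last assertion, we obtain
\begin{equation}\label{eq:traces}
\Ric=\Ric^D+\tfrac14r,\qquad s-s^*=\tr r,\qquad
R^h(X,Y)Z=0\quad(X,Y,Z\in T').
\end{equation}
The following lemma collects facts due to Gray~\cite{Gr} and
Nagy~\cite{Na1,Na2}.

\begin{lemma}\label{lem:blocks}
The tensor $\Ric$ is $J$-invariant. There is an orthogonal splitting of $TM$
into $\nabla$-parallel $J$-invariant subbundles, namely the K\"ahler part
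$\cK=\ker r$ and certain \emph{blocks}. To each block $\cN$ belong numbers
$\lambda_1,\lambda_2,\lambda_3>0$, not necessarily distinct, with these
properties.
\begin{enumerate}[(a)]
\item They are the eigenvalues of $r$ on $\cN$. If $\psi(X,Y,Z)\ne0$ for
eigenvectors $X,Y,Z\in\cN$, then their eigenvalues are
$\lambda_1,\lambda_2,\lambda_3$ in some order.
\item Their harmonic mean is $\bar\lambda=\tr(r|_\cN)/\operatorname{rank}\cN$.
\item On $\cN$ one has $\Ric=\frac12\Lambda h-\frac14r$, where
$\Lambda=\lambda_1+\lambda_2+\lambda_3$. In particular $\Ric>0$ on $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $T'$ orthogonally into subbundles $V_a$ which are irreducible for the
holonomy of $D$ and on which $r$ is a scalar $\ell_a$. Let $(e_i)$ be an
adapted unitary frame. By Schur's lemma there are constants $t_{ab}\ge0$ with
$\sum_{e_i\in V_a}\abs{T(e_i,Y)}^2=t_{ab}\abs Y^2$ for $Y\in V_b$. They
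satisfy $\sum_at_{ab}=\ell_b$.

The endomorphism $R_a=\sum_{e_i\in V_a}R(e_i,\bar e_i)$ preserves each $V_b$
and annihilates $\psi$. By \eqref{eq:K1} it equals $-t_{ab}$ on $V_b$ for
$b\ne a$. Contracting $R(X,\bar Y)\cdot\psi=0$ with the conjugate form gives
$\sum_ir(R(X,\bar Y)e_i,\bar e_i)=0$. By the pair symmetry \eqref{eq:K2}, this
says $\sum_a\ell_aR_a=0$. Hence, if $\ell_b>0$,
\begin{equation}\label{eq:Rb}
R_b|_{V_b}=\ell_b^{-1}\sum_{a\ne b}\ell_at_{ab}.
\end{equation}

Call $(a,b,c)$ a triple if $\psi$ does not vanish on $V_a\times V_b\times V_c$.
For a triple and $d\notin\{a,b,c\}$, the equation $R_d\cdot\psi=0$ gives
$t_{da}+t_{db}+t_{dc}=0$. So $T(V_d,V_a+V_b+V_c)=0$. The real bundle $\cN$
underlying $V_a+V_b+V_c$ is therefore preserved by every $T_X$ and is
$\nabla$-parallel. These bundles are the blocks.

It also follows that two triples which share an index involve the same set of
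indices. Moreover $(a,a,b)$ and $(a,b,b)$ cannot both be triples when
$a\ne b$. Indeed, if $x$ is the scalar $R_a|_{V_a}$, then $R_a\cdot\psi=0$
would give $2x=t_{ab}$ and $x=2t_{ab}$, whereas $t_{ab}>0$. So each block has
just one triple, up to order, and (a) follows.

If $a$ occurs $m_a$ times in the triple, then by (a)
$\ell_a\dim V_a=\frac13m_a\sum_b\ell_b\dim V_b$, the sum being over the block.
This gives (b).

By \eqref{eq:R20} and \eqref{eq:K1}, $\Ric^D$ is $J$-invariant and equals
$\sum_aR_a+r$ on $T'$. For a unit vector $Y\in V_b$ in a block, (a) gives
\[
\sum_a\ell_at_{ab}=\tfrac12\sum_{i,j}
\bigl(r(e_i,\bar e_i)+r(e_j,\bar e_j)\bigr)\abs{\psi(Y,e_i,e_j)}^2
=\tfrac12(\Lambda-\ell_b)\ell_b .
\]
With \eqref{eq:Rb} we get $\sum_aR_a=\frac12(\Lambda-3\ell_b)$ on $V_b$. Now
(c) follows from \eqref{eq:traces}.
\end{proof}

If $r$ is scalar on a block, then $\Ric=\frac54r$ there. Suppose a block of
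rank $d$ is Einstein with constant curvature $1$. Then $r$ is scalar on it and
$d(d-2)=s-s^*=\tr r=\frac45d(d-1)$. Thus
\begin{equation}\label{eq:six}
\text{a block of constant curvature has rank } 6 .
\end{equation}

\section{The twistor case}\label{sec:tw}

A nearly K\"ahler manifold of dimension $n=4k+2$, $k\ge2$, is \emph{of twistor
type} if the following holds. The tensor $r$ has an eigenvalue $k\lambda>0$ on
a subbundle $\cV$ of rank $2$ and the eigenvalue $\lambda$ on $\cH=\cV^\perp$,
and $\psi$ is a section of $\cV^*\wedge\Lambda^2\cH^*$. The bundles $\cV$ and
$\cH$ are then $J$-invariant and $D$-parallel.

The canonical nearly K\"ahler structure on the twistor space of a positive
quaternion-K\"ahler $4k$-manifold is of this type~\cite{AGI,Na2}. There $\cV$
is the vertical bundle. Up to a constant, $\psi^{3,0}$ is the product of a unit
vertical $(1,0)$-form and the standard complex symplectic form on $\cH$.

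\begin{theorem}\label{thm:tw}
Let $(M,h,J)$ be a compact nearly K\"ahler manifold of twistor type. Every
metric of constant scalar curvature conformal to $h$ is a constant multiple of
$h$.
\end{theorem}

\subsection{Normalization}

Lemma~\ref{lem:blocks} gives $\Ric=\frac12(k+2)\lambda h-\frac14r$, and the
mean eigenvalue of $r$ is $\bar\lambda=3k\lambda/(2k+1)$. Scale $h$ so that
$s_h=n(n-1)$. With $p=4k^2+7k+4$ this means
\[
\lambda=\frac{4(2k+1)(4k+1)}p,\qquad \bar\lambda=\frac{12k(4k+1)}p .
\]
Define $E$ by $\Ric=(n-1)h+4kE$, and put
\[
\eta=\frac{(k-1)(4k+1)}{2p},\qquad \sigma=\frac{(k-1)(4k-1)}p .
\]
Then $E$ is trace-free and divergence-free, and
\begin{equation}\label{eq:E}
E|_\cV=-\eta,\qquad E|_\cH=\frac\eta{2k},\qquad
\Ric-r-h=4k(\sigma h+5E).
\end{equation}

Let $g=v^{-2}h$ have constant scalar curvature. Evaluating \eqref{eq:conf} at
a minimum of $v$ shows that $s_g>0$, so we may assume $s_g=n(n-1)$. Then
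Lemma~\ref{lem:1} applies with $\kappa=1$, and
\begin{equation}\label{eq:Q}
2vQ=1+v^2+y,\qquad \nabla u=B\xi/v-\xi .
\end{equation}
Put $z=v/Q$. Then $u=(1-z)Q$, and \eqref{eq:Q} implies
\begin{equation}\label{eq:z}
0<z<2,\qquad y\le(2-z)vQ .
\end{equation}

Write $\xi=\xi_\cV+\xi_\cH$ and $y=y_\cV+y_\cH$. For an orthonormal frame
$Z_1,Z_2$ of $\cV$, let $\Pi$ be the symmetric part of
$\sum_iZ_i\otimes T(Z_i,\xi)$. The vectors $T(Z_i,\xi)$ lie in $\cH$ and
$\sum_i\abs{T(Z_i,\xi)}^2=\frac12\lambda y_\cH$. Also $T(\xi,J\xi)=0$. Hence
\begin{equation}\label{eq:Pi}
\abs\Pi^2=\tfrac14\lambda y_\cH,\qquad \inp\Pi E=0,\qquad \Pi(J\xi,J\xi)=0 .
\end{equation}

\subsection{Integral identities}

We write $f_1\simeq f_2$ if $f_1$ and $f_2$ have the same integral with respect
to $d\mu=v^{1-n}\vol_h$.

\begin{lemma}\label{lem:id}
The following relations hold.
\begin{gather}
Q\abs B^2+\abs{B\xi}^2/v+4kQE(\xi,\xi)\simeq0,\label{eq:A}\\
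4kuE(\xi,\xi)\simeq vu\inp EB+B(\xi,E\xi)-vE(\xi,\xi),\label{eq:B}\\
v\tr(JBJB)+B(\xi,\xi)+4kB(J\xi,J\xi)+4k\sigma vy+20kvE(\xi,\xi)\simeq0,
\label{eq:C}\\
4kvE(\xi,\xi)\simeq\frac{8\eta}\lambda v\inp B\Pi .\label{eq:D}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:A}, integrate $\dv(Qv^{1-n}B\xi)$ and use Lemma~\ref{lem:1}. For
\eqref{eq:B}, integrate $\dv(uv^{2-n}E\xi)$ and use \eqref{eq:Q} and $n-2=4k$.

Let $H=\nabla^2v=B+uh$ and $X=J\xi$. As $(\nabla_YJ)\xi=JT(Y,\xi)$, we have
$\nabla X=JH-JT_\xi$. So $\dv X=0$ and $\nabla_XX=JHJ\xi$. Since $JHJ$ is
symmetric, while $T_\xi$ is skew and anticommutes with $J$,
\[
\dv(JHJ\xi)=\tr\bigl((\nabla X)^2\bigr)+\Ric(X,X)
=\tr(JBJB)-nu^2+(\Ric-r)(\xi,\xi).
\]
Adding $\dv(u\xi)=nu^2+B(\xi,\xi)/v-y$ gives
\[
\dv(JBJ\xi)=\tr(JBJB)+B(\xi,\xi)/v+(\Ric-r-h)(\xi,\xi).
\]
Now \eqref{eq:C} follows from \eqref{eq:E} on integrating
$\dv(v^{2-n}JBJ\xi)$.

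The torsion is totally skew, so divergences may be computed with $D$. We have
$D_Y\xi=HY+\frac12T(Y,\xi)$, and $T$ and the projection $\pi$ onto $\cV$ are
$D$-parallel. For a real orthonormal frame $(f_j)$ this gives
\begin{align*}
\dv T(\xi_\cV,\xi)
&=\sum_j\psi(\pi D_{f_j}\xi,\xi,f_j)+\sum_j\psi(\xi_\cV,D_{f_j}\xi,f_j)\\
&=\inp B\Pi-\tfrac14\lambda y_\cH+\tfrac12k\lambda y_\cV
=\inp B\Pi-\frac{k\lambda}{2\eta}E(\xi,\xi).
\end{align*}
The field $T(\xi_\cV,\xi)$ is orthogonal to $\xi$. Thus $v^{2-n}$ times its
divergence is again a divergence, which proves \eqref{eq:D}.
\end{proof}

\begin{lemma}\label{lem:u}
$\displaystyle\int\frac{v^2u^2}Q\,d\mu\le\frac{n-3}n\int vy\,d\mu$.
\end{lemma}

\begin{proof}
Let $z_0=2v^2/(1+v^2)$. By \eqref{eq:Q}, $z_0-z=zy/(1+v^2)$. Also
$uz=v(1-z)\le v$. Hence
\[
v^2u^2/Q=v^2u(1-z)\le v^2u(1-z_0)+\tfrac12z_0vy .
\]
For any function $f(v)$, integrating $\dv(v^{3-n}f\xi)$ gives
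$nv^2uf\simeq((n-3)f-vf')vy$. For $f=1-z_0$ we have $-vf'\le2z_0$. So the
integral in question is at most
\[
\int\Bigl(\frac{n-3}n-\Bigl(\frac{n-5}n-\frac12\Bigr)z_0\Bigr)vy\,d\mu ,
\]
and the claim follows because $n\ge10$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw}}

Put $\gamma=\frac32\eta$ and $\tau=(4k-1+5\gamma)/4k$. We need three numerical
bounds:
\begin{equation}\label{eq:num}
\gamma\sigma\ge\frac73\eta^2,\qquad \frac\gamma{4k}\le\frac1{32},\qquad
\frac{4\tau^2}\lambda\le\frac45 .
\end{equation}
The first holds because $\sigma=2\eta(4k-1)/(4k+1)\ge\frac{14}9\eta$. The
second is equivalent to $k(4k^2-17k+22)+6\ge0$, and the inequality
$\tau\le\frac{13}{12}$ is equivalent to $k(16k^2-104k+235)+93\ge0$. Both are
true, as the two quadratics have negative discriminant. The number $4/\lambda$
decreases with $k$. For $k\ge3$ we therefore have
$4\tau^2/\lambda\le\frac{169}{144}\cdot\frac{61}{91}<\frac45$. For $k=2$ we
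have $0<\tau<1$ and $4/\lambda=\frac{34}{45}<\frac45$.

Write $Q=u+v$ in the last term of \eqref{eq:A}, substitute \eqref{eq:B}, and
add $\gamma/4k$ times \eqref{eq:C}. The total coefficient of $vE(\xi,\xi)$ is
$4k\tau$, and we replace this term using \eqref{eq:D}. The result is
\begin{equation}\label{eq:sum}
Q\abs B^2+\frac\gamma{4k}v\tr(JBJB)+\inp BC
+\frac{\abs{B\xi}^2}v+\Bigl\langle B\xi,E\xi+\frac\gamma{4k}\xi\Bigr\rangle
+\gamma\sigma vy\simeq0,
\end{equation}
where
\[
C=vuE+\gamma\,J\xi\otimes J\xi+\frac{8\tau\eta}\lambda v\Pi .
\]

We have $\abs{\tr(JBJB)}\le\abs B^2$ and $v<2Q$. So by \eqref{eq:num} the
first three terms of \eqref{eq:sum} are at least
\[
\frac{15}{16}Q\abs B^2+\inp BC\ge-\frac{16}{15}\cdot\frac{\abs C^2}{4Q}.
\]
By \eqref{eq:E} and $k\ge2$, the next two terms are at least
\[
-\frac v4\Bigl\lvert E\xi+\frac\gamma{4k}\xi\Bigr\rvert^2
\ge-\eta^2v\Bigl(\frac14y_\cV+\frac1{20}y_\cH\Bigr).
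\]

It remains to estimate $C$. By \eqref{eq:Pi},
\[
\frac{\abs C^2}{4Q}=\frac{\abs E^2}4\cdot\frac{v^2u^2}Q+\frac{\gamma^2y^2}{4Q}
+\frac\gamma2(1-z)vE(\xi,\xi)+\frac{4\tau^2}\lambda\eta^2zvy_\cH .
\]
Since $\abs E^2=\eta^2(2k+1)/k$, Lemma~\ref{lem:u} bounds the integral of the
first term by
\[
\frac{4k-1}{8k}\eta^2\int vy\,d\mu\le\frac12\eta^2\int vy\,d\mu .
\]
By \eqref{eq:z} and \eqref{eq:num}, the other three terms are at most
$\eta^2v(c_\cV y_\cV+c_\cH y_\cH)$, where
\[
c_\cV=\frac9{16}(2-z)+\frac34(z-1),\qquad
c_\cH=\frac9{16}(2-z)+\frac3{8k}(1-z)+\frac45z .
\]
These are affine in $z$. Their values at $z=0$ and $z=2$ show that
$c_\cV\le\frac34$ and $c_\cH\le\frac85$. Now
\[
\frac{16}{15}\Bigl(\frac12+\frac34\Bigr)+\frac14=\frac{19}{12},\qquad
\frac{16}{15}\Bigl(\frac12+\frac85\Bigr)+\frac1{20}=\frac{229}{100},
\]
so \eqref{eq:sum} yields
\[
0\ge\eta^2\int v\Bigl[\Bigl(\frac73-\frac{19}{12}\Bigr)y_\cV
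+\Bigl(\frac73-\frac{229}{100}\Bigr)y_\cH\Bigr]d\mu .
\]
Both coefficients are positive and $\eta>0$. Hence $v$ is constant. \qed

\section{Proof of Theorem~\ref{main1} and Theorem~\ref{main2}}

Write $g=v^{-2}h$ as in Theorem~\ref{thm:dich}. Under either hypothesis on
$h$, Lemma~\ref{lem:blocks} and \eqref{eq:traces} show that $s_h$ and
$s_h^*$ are constant. On a round $6$-sphere $s=5s^*$ for every compatible $J$.
This proves the `if' parts.

We use the following fact from~\cite{Ob}. If $h$ is Einstein, $M$ is compact
and $B=0$ with $v$ non-constant, then $(M,h)$ is a round sphere. In that case
$n=6$ by \eqref{eq:six}. The metric $g$ is then Einstein and conformally flat,
so it is round too.

\begin{proof}[Proof of Theorem~\ref{main1}]
The twistor case is Theorem~\ref{thm:tw}. If $h$ is Einstein, integrating
\eqref{eq:obata} with $\kappa=s_h/(n(n-1))$ gives $B=0$.

For the last assertion let $h$ be indecomposable. Then $TM$ is a single block,
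so the universal cover is compact and has no K\"ahler factor. If it is not
homogeneous, it is $6$-dimensional or a twistor space by Nagy's
classification~\cite{Na2}.

If $n=6$, then $\psi^{3,0}$ is a complex volume form, $r$ is scalar and $h$ is
Einstein. The case $n=8$ does not occur, because every three-form on
$\mathbb C^4$ has a kernel. If $n=10$, there is a unitary coframe in which
$\psi^{3,0}=e^0\wedge(\alpha e^1\wedge e^2+\beta e^3\wedge e^4)$ with
$\alpha,\beta>0$. The eigenvalues of $r$ are $2(\alpha^2+\beta^2)$,
$2\alpha^2$ and $2\beta^2$. Lemma~\ref{lem:blocks}(a) forces $\alpha=\beta$, so
$h$ is of twistor type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Again $TM$ is a single block, and $s_h-s_h^*=n\bar\lambda$. By
\eqref{eq:conf}, constancy of $s_g-s_g^*$ is the hypothesis of
Lemma~\ref{lem:1} with $\kappa=\bar\lambda/(n-2)$.

The eigenvalues of $\Ric$ are $\frac14\lambda_1+\frac12\lambda_2+\frac12\lambda_3$
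and its cyclic permutations. Lemma~\ref{lem:blocks}(b) and the Cauchy--Schwarz
inequality give
\[
\tfrac14\lambda_1+\tfrac12\lambda_2+\tfrac12\lambda_3
\ge\frac{(\frac12+\sqrt2)^2}{\lambda_1^{-1}+\lambda_2^{-1}+\lambda_3^{-1}}
=\tfrac13\bigl(\tfrac94+\sqrt2\bigr)\bar\lambda>\tfrac76\bar\lambda .
\]
For $n\ge8$ we have $(n-1)\kappa\le\frac76\bar\lambda$. Integrating
\eqref{eq:obata} then shows that $v$ is constant. For $n=6$ we have
$\Ric=\frac54\bar\lambda h=(n-1)\kappa h$, and \eqref{eq:obata} gives $B=0$.
\end{proof}

In dimension $6$ a non-K\"ahler $h$ is automatically indecomposable. Indeed, a
parallel $J$-invariant subbundle $\cN$ satisfies $\psi(\cN,\cN^\perp,\cdot)=0$,
which is impossible for a complex volume form unless $\cN$ or $\cN^\perp$ is
zero. Also $s_h=\frac54\tr r$, so $s_h=5s_h^*$, and $s_g=5s_g^*$ by
\eqref{eq:conf}.

The next examples use the familiar non-uniqueness for the Yamabe equation on
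products, see~\cite{Sc}.

\begin{proposition}\label{prop:ex}
For each even $n\ge8$ there is a compact $n$-manifold of strict class
$\W_1+\W_4$ on which $s$ and $s^*$ are both constant.
\end{proposition}

\begin{proof}
Let $h$ be the nearly K\"ahler product of the unit sphere $S^6$, a flat complex
torus of real dimension $n-8$, and a closed oriented surface $\Sigma$ of
constant scalar curvature $-6(n-6)/(n-2)$. Then $s_h^*=24/(n-2)$ and
$s_h=(n-1)s_h^*$. By~\cite{Ra} we may choose $\Sigma$ with first non-zero
eigenvalue less than $s_h/(n-1)$.

Minimize the Yamabe quotient of $h$ among functions on $\Sigma$. The embedding
$H^1(\Sigma)\subset L^{2n/(n-2)}(\Sigma)$ is compact, so there is a smooth
positive minimizer. It solves the Yamabe equation of $h$. By the eigenvalue
condition the second variation at a constant has a negative direction, so the
minimizer is not constant. The corresponding metric $g$ is of strict class and
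has constant $s_g$. Finally $s_g=(n-1)s_g^*$ by \eqref{eq:conf}.
\end{proof}

\section{Curvature classification}

Conformally Einstein products are analysed in~\cite{MO,Cl,KR}, and the
splitting $v=a+b$ below comes from that theory. The rank argument in Case~2
follows~\cite{CSW}. The warped products in the theorem are known Einstein
metrics~\cite[Chapter~9]{Be}. For constant curvature examples in $\W_1+\W_4$,
see also~\cite{KV}.

\begin{theorem}\label{thm:E}
A complete simply connected Einstein manifold $(M^n,g)$, $n\ge6$, carries an
almost Hermitian structure of strict class $\W_1+\W_4$ if and only if it is
homothetic to one of the following.
\begin{enumerate}[(a)]
\item The space form $S^6$, $\mathbb R^6$ or $\mathbb H^6$.
\item $\mathbb H^6\times F$ with metric $g_{\mathbb H^6}+\cosh^2\!\rho\;h_F$.
Here $\rho$ is the distance from a point, and $F^q$ is a complete simply
connected K\"ahler manifold with $q\ge2$ and $\Ric=-(q-1)h_F$.
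\item $\mathbb R^2\times F$ with the generalized Schwarzschild metric
\[
\frac{dw^2}{V(w)}+\frac{4V(w)}{V'(w_0)^2}\,d\vartheta^2+w^2h_F,\qquad
V(w)=1-\kappa w^2-cw^{1-q}.
\]
Here $\kappa\le0<c$, $w_0$ is the positive zero of $V$, $w\ge w_0$ and
$\vartheta\in\mathbb R/2\pi\mathbb Z$. The fibre $F^q$ is a compact simply
connected nearly K\"ahler manifold, not K\"ahler, with $\Ric=(q-1)h_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces in (a) are conformal to open subsets of $S^6$ by a non-constant
factor; for $S^6$ itself use a non-isometric M\"obius map. Dividing by the
square of the warping function turns (b) into the product of a $6$-dimensional
hemisphere with $F$. It turns (c) into the product of a surface with $F$. These
products are nearly K\"ahler and not K\"ahler, which proves existence.

Conversely, let $g=v^{-2}h$ with $v$ non-constant. The Einstein condition is
\begin{equation}\label{eq:Ein}
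v\Ric+(n-2)\nabla^2v=\varphi h
\end{equation}
for some function $\varphi$.

\emph{Every block is Einstein.} Let $X,Y,Z\in T'$ be eigenvectors of $r$ in one
block, with eigenvalues $\lambda_X,\lambda_Y,\lambda_Z$. Differentiate
\eqref{eq:Ein} along $X$, evaluate on $(Y,Z)$, and skew-symmetrize in $X,Y$.
The tensors $h$ and $\Ric$ vanish on $T'\times T'$, and the curvature term
vanishes by \eqref{eq:traces}. By Lemma~\ref{lem:blocks}(c) we are left with
$(\nabla_Xr)(Y,Z)=(\nabla_Yr)(X,Z)$. But $Dr=0$ gives
$2(\nabla_Xr)(Y,Z)=(\lambda_Z-\lambda_Y)\psi(X,Y,Z)$. So
$2\lambda_Z=\lambda_X+\lambda_Y$ whenever $\psi(X,Y,Z)\ne0$. Permuting the
vectors shows $\lambda_1=\lambda_2=\lambda_3$.

We shall use Hiepko's theorem~\cite{Hi}. A complete simply connected manifold
with two complementary orthogonal foliations, one totally geodesic and the
other by extrinsic spheres, is the corresponding warped product.

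\emph{Case 1: $dv$ is not identically zero on some block $\cN$.} Let $d$ be its
rank, and scale $h$ so that $\Ric=(d-1)h$ on $\cN$. Let $\pi$ be the projection
onto $\cN$ and $\zeta=\pi\xi$. By \eqref{eq:Ein}, $\nabla\zeta=-a\pi$ for a
function $a$. Hence $R^h(X,Y)\zeta=da(Y)\pi X-da(X)\pi Y$. For $X\perp\cN$ and
$Y\in\cN$ this shows $da(X)=0$, and a contraction then gives $\nabla a=\zeta$.
So $b=v-a$ is constant along $\cN$, and $a^2+\abs\zeta^2$ is a positive
constant. We scale $g$ to make this constant $1$.

Each leaf of $\cN$ is complete in the metric induced by $g$. Along a forward
integral curve of $\zeta$ the function $v$ increases, and $a=\cos t$ for an
$h$-arclength $t$ decreasing to $0$. The curve thus has finite $g$-length and
converges to a point where $a=1$ and $\zeta=0$.

Let $W$ be the Weyl tensor of $h$ on the leaf. Since $\zeta$ is conformal
there, $\zeta(\abs W^2)=4a\abs W^2$. Also
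$\zeta(\abs\zeta^4)=-4a\abs\zeta^4$. So $\abs\zeta^4\abs W^2$ is constant along
the curve, and therefore zero. The zeros of $\zeta$ in the leaf are isolated,
so the leaf has constant curvature $1$. By \eqref{eq:six}, $d=6$. If $n=6$,
then $g$ is Einstein and conformally flat, and we are in case (a).

Let $q=n-6>0$. On $\cN$, equation \eqref{eq:Ein} gives $\varphi=5v-(n-2)a$. On
$\cN^\perp$ it then reads
\[
(a+b)\Ric+(n-2)\nabla^2b=\bigl(5(a+b)-(n-2)a\bigr)h .
\]
Varying $a$ along $\cN$ gives $\Ric=-(q-1)h$ and $\nabla^2b=bh$ on
$\cN^\perp$. Blocks have positive Ricci curvature, so $\cN^\perp=\cK$.

If $q=2$, then $(M,h)$ develops into $S^6\times\mathbb H^2$, which is conformal
to the complement of a circle in $S^8$. Thus $g$ has constant curvature. By
Liouville's theorem a conformal immersion of $\mathbb R^8$ or $S^8$ into $S^8$
omits at most one point. So $(M,g)$ is homothetic to $\mathbb H^8$, which is
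(b) with $F=\mathbb H^2$.

If $q\ge4$, use $R^h(X,Y)\nabla b=db(X)Y-db(Y)X$ and $R^h(X,Y)=R^h(JX,JY)$ on
$\cK$. Take $X=\nabla b$ and $Y\neq0$ orthogonal to $X$ and $JX$. This gives
$db=0$, and then $b=0$. So $v=a$, and Hiepko's theorem makes $g$ a warped
product with warping function $1/a$ over a leaf of $\cN$. On that leaf
$a^{-2}h$ has curvature $-a^2-\abs\zeta^2=-1$. Along the integral curves above,
$a=\cos t$ and $d\rho=dt/\cos t$, so $1/a=\cosh\rho$. This is (b).

\emph{Case 2: $dv$ vanishes on every block.} Then $\xi\in\cK$. By
\eqref{eq:Ein} all blocks have the same Einstein constant $\nu>0$, and
\[
(n-2)\nabla^2v=v(\nu h-\Ric)\quad\text{on }TM .
\]
So $\nabla^2v$ is $J$-invariant and $J\xi$ is a non-zero Killing field. The
$(1,1)$-form $\beta=\nabla^2v(J\cdot,\cdot)=\frac12d(J\xi)^\flat$ is closed. So
is $\beta/v$, being a combination of the K\"ahler and Ricci forms of $\cK$.
Hence $dv\wedge\beta=0$.

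Where $\xi\ne0$, it follows that $\nabla^2v$ is $\frac12\Delta v$ times the
projection onto $\cE=\operatorname{span}(\xi,J\xi)$. Consequently $\cE$ is
parallel on this dense set. At a zero of the Killing field $J\xi$ we have
$\nabla^2v\ne0$, so the projection $2\nabla^2v/\Delta v$ extends smoothly.
Thus $\cE$ is a parallel plane field on $M$, and $\Ric=\nu h$ on $\cE^\perp$.

Let $q=n-2$ and scale $h$ so that $\nu=q-1$. By Hiepko's theorem
$g=g_\Sigma+w^2h_F$, where $w=1/v$, the surface $\Sigma$ is complete and simply
connected, and $F$ is as in (c). Write $\Ric_g=(q+1)\kappa g$, and let
$K_\Sigma$ be the Gauss curvature of $g_\Sigma$. With all operators now taken
on $(\Sigma,g_\Sigma)$, the Einstein equations are
\[
q\nabla^2w=(K_\Sigma-(q+1)\kappa)\,w\,g_\Sigma,\qquad
w\Delta w+(q-1)(\abs{\nabla w}^2-1)+(q+1)\kappa w^2=0 .
\]
The first shows that $\nabla w$ is conformal and
$d\abs{\nabla w}^2=\Delta w\,dw$. By the second,
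$w^{q-1}(\abs{\nabla w}^2-1+\kappa w^2)$ is then a constant $-c$. Therefore
\[
\abs{\nabla w}^2=V(w),\qquad \nabla^2w=\tfrac12V'(w)g_\Sigma,\qquad
K_\Sigma=\kappa+\tfrac12cq(q-1)w^{-q-1}.
\]

If $c\le0$, then $V$ has a positive lower bound along a descending gradient
line. The function $w$ would reach $0$ at finite distance, contrary to
completeness. So $c>0$, and $K_\Sigma$ is a strictly decreasing function of
$w$. If $\kappa>0$, then $\Sigma$ is compact. This contradicts the
Kazdan--Warner identity $\int X(K_\Sigma)=0$, valid for conformal fields $X$ on
a closed surface~\cite{BE}, applied to $X=\nabla w$.

Hence $\kappa\le0$, and $V$ is increasing with a simple zero $w_0$. A
descending gradient line reaches a point $o$ with $w(o)=w_0$. Along every unit
geodesic from $o$ we have $w=f(t)$, where $f''=\frac12V'(f)$, $f(0)=w_0$ and
$f'(0)=0$. As $f'^2=V(f)>0$ for $t>0$, these geodesics are gradient lines and
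$\exp_o$ is a diffeomorphism. The Hessian equation gives
$g_\Sigma=dt^2+(2f'/V'(w_0))^2d\vartheta^2$, which is (c).
\end{proof}

\begin{corollary}
A compact Einstein manifold of strict class $\W_1+\W_4$ and dimension at least
$6$ is a round $6$-sphere.
\end{corollary}

\begin{proof}
On the universal cover $1/v$ is bounded. This excludes (c), and (b) with
$q\ge4$. Moreover $h$ is complete, so by the theorems of de Rham and Myers a
block gives a compact factor of positive dimension. This excludes
$\mathbb R^6$, $\mathbb H^6$ and $\mathbb H^8$. The cover is therefore $S^6$,
which has no non-trivial orientable quotient.
\end{proof}

\end{document}
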